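\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\title{On the indecomposability of countable ordinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\ACA}{\mathsf{ACA}}
\newcommand{\ATR}{\mathsf{ATR}}
\newcommand{\Bnd}{\mathsf{B}}
\newcommand{\Lex}{\mathsf{Lex\mbox{-}Indec}}
\newcommand{\Iso}{\mathsf{Iso\mbox{-}Indec}}
\newcommand{\Elem}{\mathsf{Elem\mbox{-}Indec}}
\newcommand{\Thin}{\mathsf{Thin\mbox{-}Indec}}
\newcommand{\Tree}{\mathsf{Tree\mbox{-}Indec}}
\newcommand{\ThinTree}{\mathsf{Thin\mbox{-}Tree}}
\newcommand{\Guess}{\mathrm{Guess}}
\newcommand{\Test}{\mathrm{Test}}
\newcommand{\emb}{\hookrightarrow}
\newcommand{\cat}{{}^\frown}
\newcommand{\seq}[1]{\langle#1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
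\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newenvironment{axiom}[1]{\begin{description}\item[#1 ---]\itshape}{\end{description}}

\begin{document}
\maketitle

\begin{abstract}\noindent
We determine the strength of the pigeonhole principle for countable ordinals. The statement that every finite coloring of a well-order $\omega^\alpha$ has a monochromatic copy of $\omega^\alpha$ is equivalent to $\ATR_0$ over $\RCA_0$. So is the pigeonhole principle for well-founded trees. Over $\ACA_0$, it is enough to ask that one of infinitely many colors be omitted. For exponents given in normal form the strength drops to $\ACA_0'$, and the instances $\omega^\omega$ and $\varepsilon_0$ are provable in $\ACA_0$. We also answer a question of Corduan and Dorais: their elementary indecomposability principle for $\omega^n$ is equivalent to $\Pi^0_n$-bounding.
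\end{abstract}

\section{Introduction}

A nonempty well-order $L$ can resist being cut into pieces in two senses.
\begin{description}
\item[Additive Indecomposability ---] $L$ embeds into each of its nonempty final segments.
\item[Combinatorial Indecomposability ---] For every finite coloring of $L$, the order $L$ embeds into one of the color classes.
\end{description}
Classically, each property holds exactly when $L$ has type $\omega^\alpha$ for some ordinal $\alpha$. Hirst analyzed the additive property in reverse mathematics~\cite{Hirst94}, and showed that the combinatorial property of $\omega$ is equivalent to $\Bnd\Pi^0_1$~\cite{Hirst87}. Corduan and Dorais~\cite{CD} took up the combinatorial property of $\omega^n$ for standard finite $n$. They compared four formulations, related the case $n=2$ to Ramsey's Theorem for pairs, and showed that the case $n=3$ already yields $\ACA_0$.

Here we treat all countable exponents. The first two principles below extend those of~\cite{CD}, and the third is a drastic weakening of them.
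\begin{axiom}{$\Lex^\alpha_k$}
For every $c:\omega^\alpha\to k$ there is an embedding $f:\omega^\alpha\to\omega^\alpha$ such that $c\circ f$ is constant.
\end{axiom}
\begin{axiom}{$\Iso^\alpha_k$}
For every $c:\omega^\alpha\to k$, some color class is isomorphic to $\omega^\alpha$.
\end{axiom}
\begin{axiom}{$\Thin^\alpha$}
For every $c:\omega^\alpha\to\NN$ there is an embedding $f:\omega^\alpha\to\omega^\alpha$ such that $c\circ f$ is not onto.
\end{axiom}
Dropping the subscript $k$ means quantifying over it.

The game formulation of~\cite{CD} extends most naturally to trees. In this paper, a \emph{well-founded tree} is a nonempty tree $T\subseteq\NN^{<\NN}$ with no infinite path, in which each node $\tau$ is either a leaf or has all the successors $\tau\cat n$. A \emph{Laver subtree} of $T$ is a nonempty subtree $S$ in which every node that is not a leaf of $T$ has infinitely many successors.
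\begin{axiom}{$\Tree^T_k$}
For every $k$-coloring of the leaves of $T$ there is a Laver subtree whose leaves all have the same color.
\end{axiom}
\begin{axiom}{$\ThinTree^T$}
For every coloring of the leaves of $T$ by natural numbers there is a Laver subtree whose leaves omit some color.
\end{axiom}

Our main result is the following.

\begin{theorem}[$\RCA_0$]\label{T:main}
The following are equivalent.
\begin{enumerate}[\upshape(a)]
\item $\ATR_0$.
\item $\Lex^\alpha_2$ holds for every well-order $\alpha$.
\item $\Iso^\alpha$ holds for every well-order $\alpha$.
\item Every additively indecomposable well-order is combinatorially indecomposable.
\item $\Tree^T_2$ holds for every well-founded tree $T$.
\end{enumerate}
Over $\ACA_0$, they are also equivalent to each of the following.
\begin{enumerate}[\upshape(a)]\setcounter{enumi}{5}
\item $\Thin^\alpha$ holds for every well-order $\alpha$.
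\item $\ThinTree^T$ holds for every well-founded tree $T$.
\end{enumerate}
\end{theorem}

This strength does not come from the size of $\alpha$. Say that $\alpha$ is in \emph{normal form with $m$ terms} if it is presented as $\omega^{\beta_1}+\cdots+\omega^{\beta_m}$ for linear orders $\beta_1,\dots,\beta_m$. Let $T_\omega$ be the tree whose leaves are the sequences $\seq{n,x_1,\dots,x_n}$. Ordered lexicographically, these leaves have type $\omega^\omega$.

\begin{theorem}[$\RCA_0$]\label{T:normal}\mbox{}
\begin{enumerate}[\upshape(a)]
\item For each standard $m$, $\ACA_0$ implies $\Lex^\alpha$ for all $\alpha$ in normal form with $m$ terms.
\item $\ACA_0'$ is equivalent to $(\forall n)\Lex^n_2$, and to the statement that $\Lex^\alpha$ holds for all $\alpha$ in normal form.
\item $\ACA_0^+$ is equivalent to $\Tree^{T_\omega}_2$.
\end{enumerate}
\end{theorem}

\noindent
Thus $\ACA_0$ proves that $\omega^\omega$ and $\varepsilon_0$ are combinatorially indecomposable, although it does not prove that all the orders $\omega^n$ are. The embedding and game formulations, which $\ACA_0$ proves for each standard finite exponent, separate at $\omega^\omega$. In Section~\ref{S:ind} we also settle the first question in~\cite[\S4]{CD}, which concerns the fourth formulation.

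The closest earlier results concern the clopen Ramsey theorem, which Friedman, McAloon and Simpson~\cite{FMS} proved equivalent to $\ATR_0$. Finer analyses are due to Clote~\cite{Clote} and to Carlucci, Volpi and Zdanowski~\cite{CVZ}. The reversal in~\cite[\S V.9]{Simpson} compares an increasing sequence with its shift, both taken from one homogeneous set. A Laver subtree need not be closed under shifts, so that argument is not available to us. The principle $\Tree$ is a weak form of the Laver partition theorem for clopen sets, whose strength has been studied by Marcone and Osso~\cite{MO}. We know of no earlier reversal of it to $\ATR_0$.

Our reversal has two steps. In Section~\ref{S:coding} we color a tree so that any solution computes every jump hierarchy that exists along an initial segment of a given well-order. The existence of such a hierarchy then becomes an arithmetical property, to which transfinite induction applies. Coding jumps by large numbers goes back to Jockusch~\cite{Jockusch}, and counting failed approximations to defeat thin sets is in the spirit of~\cite{DDHMS}. This step also shows that the thin set theorem for barriers codes transfinite jumps, answering the thin set case of a question of Carlucci and Gjetaj~\cite{CG}. In Section~\ref{S:rigid} we transfer the coding from trees to ordinals. Theorem~\ref{T:normal} shows that this cannot be done with exponents in normal form. We use instead an antichain of well-orders, which a theorem of Shore~\cite{Shore} provides whenever $\ATR_0$ fails.

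\paragraph{Conventions.}
We follow Simpson~\cite{Simpson}, and name the base system of each result in parentheses. The systems $\ACA_0'$ and $\ACA_0^+$ extend $\ACA_0$ by the existence of all finite jumps and of the $\omega$-jump of every set. They allow an arithmetical operator to be iterated any finite number of times and along $\omega$, respectively.

For linear orders, $A\emb B$ means that $A$ embeds into $B$, and $A\cdot B$ is the sum of $B$ copies of $A$. We freely use the following theorems of $\ACA_0$. Arithmetical transfinite induction holds along every well-order. Well-orders are closed under well-ordered sums and under $\alpha\mapsto\omega^\alpha$~\cite{Hirst94}. The Kleene--Brouwer order of a well-founded tree is a well-order. No well-order $W$ embeds into a proper initial segment of itself, and in particular $W+1\not\emb W$.

\section{Combinatorial Indecomposability}

For a linear order $\alpha$, the order $\omega^\alpha$ consists of the functions $x:\alpha\to\NN$ with finite support. Two such functions are compared at the greatest point where they differ. We call the elements of $\alpha$ \emph{levels}. We have $\omega^{\beta+\gamma}\cong\omega^\beta\cdot\omega^\gamma$. The usual addition $x\mapsto y+x$ embeds $\omega^\alpha$ into its final segment starting at $y$.

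A \emph{height} is a level or an extra symbol $\infty$ above all levels. A \emph{cell of height $\lambda$} is a class of points that agree at all levels $\geq\lambda$. Cells are intervals, and a cell of height $\lambda$ is a copy of $\omega^{\{\xi\,:\,\xi<\lambda\}}$. Final segments are always nonempty.

\begin{lemma}[$\ACA_0$]\label{L:log}
If $\beta$ and $\gamma$ are well-orders and $\omega^\beta\emb\omega^\gamma$, then $\beta\emb\gamma$.
\end{lemma}

\begin{proof}
Let $f$ be the embedding. For a height $\lambda$ of $\omega^\beta$, let $g(\lambda)$ be the least $\mu$ such that $f$ maps a final segment of some cell of height $\lambda$ into a cell of height $\mu$. It suffices to show that $g:\beta+1\to\gamma+1$ is strictly increasing.

Let $\lambda<\lambda'$, and let $F$ be a final segment witnessing the value $g(\lambda')$. By increasing a point of $F$ at level $\lambda$, we find a cell $C\subseteq F$ of height $\lambda$ and a point $z\in F$ above $C$. Let $\mu$ be the greatest level at which $f(\min C)$ and $f(z)$ differ. Then $\mu<g(\lambda')$. The points $f(x)$ for $x\in C$ agree above $\mu$. Their values at $\mu$ are nondecreasing in $x$ and bounded by $f(z)(\mu)$, so they are constant on a final segment of $C$. Hence $g(\lambda)\leq\mu<g(\lambda')$.
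\end{proof}

\subsection{Indecomposability and Induction}\label{S:ind}

The weakest formulation in~\cite{CD} is the following.
\begin{axiom}{$\Elem^n$}
For every $k$ and every $c:\NN^n\to k$ there is a $d<k$ such that $(\exists^\infty x_1)\cdots(\exists^\infty x_n)[c(x_1,\dots,x_n)=d]$.
\end{axiom}
Corduan and Dorais placed it between $\Bnd\Pi^0_n$ and $\mathsf{I}\Sigma^0_{n+1}$, and asked whether it lies strictly between them. It does not.

\begin{theorem}[$\RCA_0$; $1\leq n<\omega$]
$\Elem^n$ is equivalent to $\Bnd\Pi^0_n$.
\end{theorem}

\begin{proof}
The forward implication is in~\cite[\S2.1]{CD}. Since $\Bnd\Pi^0_n$ is equivalent to $\Bnd\Sigma^0_{n+1}$, it remains to derive $\Elem^n$ from $\Bnd\Sigma^0_{n+1}$. We use external induction on $n$. The case $n=1$ is Hirst's theorem, so let $n\geq2$.

Work first in $\WKL_0+\Bnd\Sigma^0_n$, with a coloring $c:\NN^n\to k$ whose jump $c'$ exists. Enumerate $\NN^{n-1}$ as $\bar x_0,\bar x_1,\dots$. Using $c'$, form the tree of all $\sigma\in k^{<\NN}$ such that
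\[
(\forall i,b<|\sigma|)(\exists y>b)[c(\bar x_i,y)=\sigma(i)].
\]
For every $m$ it contains $\seq{c(\bar x_i,m):i<m}$, so it has a path. The path gives a coloring $c_1:\NN^{n-1}\to k$ with $(\exists^\infty y)[c(\bar x,y)=c_1(\bar x)]$ for all $\bar x$. The induction hypothesis applied to $c_1$ yields the conclusion of $\Elem^n$ for $c$.

We have proved the $\Pi^1_1$ sentence ``for all $k$, $c$ and $Z$, if $Z=c'$ then the conclusion of $\Elem^n$ holds for $c$.'' H\'ajek~\cite{Hajek} showed that $\WKL_0+\Bnd\Sigma^0_n$ is $\Pi^1_1$-conservative over $\RCA_0+\Bnd\Sigma^0_n$ for $n\geq 2$. So the latter theory proves this sentence too.

Now let $c$ be a coloring in a model of $\RCA_0+\Bnd\Sigma^0_{n+1}$. The sets that are $\Delta^0_2$ in $c$ form a model of $\RCA_0+\Bnd\Sigma^0_n$ which has the same first-order part and contains $c'$. The conclusion for $c$ holds there. Being arithmetical, it holds in the original model.
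\end{proof}

\subsection{Indecomposability and Normal Forms}

For an exponent with one term, a few quantifiers suffice to find a solution. The argument resembles the dichotomy between thick and syndetic sets of integers.

\begin{lemma}[$\ACA_0$]\label{L:oneterm}
Let $\alpha=\omega^\beta$ for a linear order $\beta$, and let $c:\omega^\alpha\to k$. There are a color $d$ and an embedding $f:\omega^\alpha\to c^{-1}(d)$. They can be defined from $\beta$, $k$ and $c$ by fixed arithmetical formulas.
\end{lemma}

\begin{proof}
If $\beta$ is empty then $\omega^\alpha=\omega$, and we enumerate the first infinite color class. Otherwise $\alpha$ has no greatest element. All choices below are made by taking least codes.

Call a subset of $\omega^\alpha$ \emph{thick} if it includes a cell of height $\lambda$ for every $\lambda\in\alpha$. Let $d$ be least such that $P=\{x:c(x)\leq d\}$ is thick. Since $\{x:c(x)<d\}$ is not thick, there is a $\gamma\in\alpha$ such that every cell of height $\gamma$ included in $P$ contains a point of color $d$.

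Choose $\lambda_0<\lambda_1<\cdots$ cofinal in $\alpha$. Then choose cells $C_0<C_1<\cdots$ included in $P$, with $C_n$ of height $\gamma+\lambda_n$. This is possible because every cell of height below $\infty$ is bounded, and any cell of large enough height has a subcell of height $\gamma+\lambda_n$ above a given point.

Given $x\in\omega^\alpha$, let $n$ be least such that the support of $x$ lies below $\lambda_n$. Let $x'\in C_n$ take the value $x(\xi)$ at level $\gamma+\xi$ for each $\xi<\lambda_n$, and vanish at all other levels below $\gamma+\lambda_n$. Let $f(x)$ be a point of color $d$ in the cell of height $\gamma$ containing $x'$. If $x<y$, then either $x'$ lies in an earlier $C_n$ than $y'$, or they lie in the same one and their cells of height $\gamma$ are in increasing order. So $f$ is an embedding.
\end{proof}

\begin{proposition}\label{P:upper}
$\ACA_0'$ proves $\Lex^\alpha$ for all $\alpha$ in normal form. For a standard number of terms, $\ACA_0$ suffices.
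\end{proposition}

\begin{proof}
Let $\alpha=\alpha_1+\cdots+\alpha_m$ with $\alpha_j=\omega^{\beta_j}$. View the points of $\omega^\alpha$ as tuples $(x_1,\dots,x_m)$ with $x_j\in\omega^{\alpha_j}$, the last coordinate being the most significant. Let $c_0$ be the given coloring. For $j=1,\dots,m$ and each $\bar y=(y_{j+1},\dots,y_m)$, apply Lemma~\ref{L:oneterm} to $x\mapsto c_{j-1}(x,\bar y)$. This gives a color $c_j(\bar y)$ and an embedding $f_j^{\bar y}$, so the construction is an $m$-fold iteration of an arithmetical operator.

Map $(x_1,\dots,x_m)$ to $(y_1,\dots,y_m)$, where $y_j=f_j^{y_{j+1},\dots,y_m}(x_j)$ for $j=m,\dots,1$. This is an embedding whose image has the single color $c_m$.
\end{proof}

\subsection{Indecomposability and Trees}

\begin{proposition}\label{P:treeupper}
$\ATR_0$ proves $\Tree^T$ for every well-founded tree $T$, and $\ACA_0^+$ proves $\Tree^{T_\omega}$.
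\end{proposition}

\begin{proof}
Extend the coloring from the leaves to all of $T$ by recursion, giving each inner node the least color taken by infinitely many of its successors. The nodes whose initial segments all have the color of the root form the required subtree. For $T_\omega$, the recursion has length $\omega+1$.
\end{proof}

\begin{proposition}[$\RCA_0$]\label{P:aca}
Each of $\Lex^3_2$, $\Tree^{\NN^{\leq3}}_2$ and $\Tree^{T_\omega}_2$ implies $\ACA_0$.
\end{proposition}

\begin{proof}
For $\Lex^3_2$ this is proved in~\cite[\S2.2]{CD}. Enumerating the successors of each node in a Laver subtree of $\NN^{\leq3}$ gives a lexicographic embedding of $\NN^3$ into its leaves. So the second principle implies the first. To derive the second from the third, color $\seq{n,x_1,\dots,x_n}$ by the color of $\seq{x_1,x_2,x_3}$ when $n\geq3$, and look above such a node $\seq n$ of the solution.
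\end{proof}

\begin{proposition}[$\ACA_0$]\label{P:finite}
For every $n$, $\Lex^n_2$ implies $\Tree^{\NN^{\leq n}}_2$.
\end{proposition}

\begin{proof}
Identify $\omega^n$ with the leaves of $\NN^{\leq n}$. The extensions of a node $\tau$ then form a cell $[\tau]$ of height $n-|\tau|$. Let $f$ be an embedding with monochromatic image. Let $S_0$ be the set of $\tau$ such that $f$ maps a final segment of some cell of height $n-|\tau|$ into $[\tau]$. It contains the root, and its leaves lie in the image of $f$.

Let $\tau\in S_0$ with $h=n-|\tau|>0$. The witnessing final segment includes cells $C_0<C_1<\cdots$ of height $h-1$. The entry of $f(x)$ that follows $\tau$ is nondecreasing in $x$ and bounded on each $C_i$. So it has a constant value $a_i$ on a final segment of $C_i$, and $\tau\cat a_i\in S_0$. That final segment includes a copy of $\omega^{h-1}$, so $a_i=a_{i+1}$ would give $\omega^{h-1}+1\emb\omega^{h-1}$. Hence the $a_i$ are distinct. The nodes whose initial segments all lie in $S_0$ form the required subtree.
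\end{proof}

\section{Coding Jump Hierarchies}\label{S:coding}

The goal of this section is the following reversal.

\begin{theorem}[$\ACA_0$]\label{T:tree}
If $\ThinTree^T$ holds for every well-founded tree $T$, then $\ATR_0$ holds.
\end{theorem}

\subsection{Dialogues}

Fix a set $X$ and a well-order $\delta$ whose elements are natural numbers. We write $\prec$ for the order of $\delta$ and $<$ for the order of $\NN$.

A \emph{hierarchy} on an initial segment $J$ of $\delta$ is a function $t:J\times\NN\to\NN$ with the following property. Put
\[
H_\eta=\{(\zeta,i):\zeta\prec\eta,\ t(\zeta,i)>0\}.
\]
Then $t(\eta,e)$ is the running time of $\Phi_e^{X\oplus H_\eta}(e)$ if this computation halts, and is $0$ otherwise. Running times are positive, and in its first $s$ steps a computation asks only about pairs with both entries below $s$. A hierarchy \emph{through $\xi$} is one on $\{\eta:\eta\preceq\xi\}$.

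Being a hierarchy is arithmetical. By transfinite induction, any two hierarchies agree on their common domain. A hierarchy is just the iterated Turing jump with halting times recorded, so $\ATR_0$ is equivalent to the existence of a hierarchy on $\delta$ for all $X$ and $\delta$~\cite[\S VIII.3]{Simpson}.

Let $D(\xi,n)=\{(\eta,e):\eta\preceq\xi\text{ and }\eta,e<n\}$. If there is a hierarchy $t$ through $\xi$, let $M(\xi,n)$ be its maximum on $D(\xi,n)$, or $0$ if this set is empty. The quantity $M(\xi,n)$ is monotone in both arguments.

A \emph{dialogue} is an algorithm with oracle $X\oplus\delta$ which from time to time requests a natural number, and which outputs a color when it ends. Suppose it ends on every infinite sequence of replies. Then the finite sequences of replies that it can receive form a well-founded tree, whose leaves are colored by the outputs. We say that a node \emph{starts} a call of a procedure if the next request is the first request of that call. Within a Laver subtree, arbitrarily large replies are available at every request.

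Our dialogues are built from two procedures.
\begin{description}
\item[$\Guess(\xi,n)$ ---] Request a number, and let $s$ be the maximum of the reply and $n$. If some $\zeta\prec\xi$ satisfies $\zeta<s$, call $\Guess(\zeta,s)$ for the $\prec$-greatest such $\zeta$, and let $u$ be the table it returns. Otherwise let $u$ be empty. In both cases $u$ has domain $\{(\eta,e):\eta\prec\xi\text{ and }\eta,e<s\}$.

For each $e<n$, run $\Phi_e(e)$ for $s$ steps with oracle $X\oplus\{p:u(p)>0\}$. Record its running time, or $0$ if it has not halted. Return the table on $D(\xi,n)$ which has these values at the pairs $(\xi,e)$ and agrees with $u$ elsewhere.

\item[$\Test(\xi)$ ---] Request $n$, and then request $m$. Call $\Guess(\xi,n)$. Return $1$ if some entry of the resulting table exceeds $m$, and $0$ otherwise.
\end{description}
Nested calls of $\Guess$ have $\prec$-decreasing first arguments, so both procedures end on every sequence of replies.

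Suppose there is a hierarchy through $\xi$, and let $\zeta\preceq\xi$. A reply to the first request of $\Guess(\zeta,n)$ is \emph{ample} if it is at least $M(\zeta,n)$.

\begin{lemma}[$\ACA_0$]\label{L:ample}
Let $t$ be a hierarchy through $\xi$. If all replies during a call of $\Guess(\xi,n)$ are ample, then the call returns the restriction of $t$ to $D(\xi,n)$. Consequently, with ample replies after $n$ and $m$, $\Test(\xi)$ returns $1$ exactly when $m<M(\xi,n)$.
\end{lemma}

\begin{proof}
Use induction on the finite chain of calls, starting from the innermost. If $u$ agrees with $t$, then each simulation reproduces the first $s$ steps of the true computation. If $(\xi,e)\in D(\xi,n)$ and the true computation halts, it does so within $M(\xi,n)\leq s$ steps.
\end{proof}

Let $S$ be a Laver subtree of the tree of a dialogue, and suppose there is a hierarchy through $\xi$. A node $q\in S$ is \emph{honest for $\xi$} if it starts a call of $\Test(\xi)$ and $m\geq M(\xi,n)$ whenever $q\cat n\cat m\in S$. Lemma~\ref{L:ample} has two consequences.
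\begin{enumerate}[(i)]
\item For $\zeta\preceq\xi$, any call of $\Test(\zeta)$ started by a node of $S$ can be completed within $S$ with result $0$. Choose any available $n$, then $m\geq M(\zeta,n)$, then ample replies.
\item A call of $\Test(\xi)$ started by a node of $S$ that is not honest for $\xi$ can be completed within $S$ with result $1$. Choose $n$ and $m$ witnessing dishonesty, then ample replies.
\end{enumerate}
These choices are uniformly arithmetical in $S$, $X$, $\delta$ and the hierarchy, so they can be iterated in $\ACA_0$.

\begin{lemma}[$\ACA_0$]\label{L:decode}
Suppose that, for every $\xi$ through which a hierarchy exists, $S$ has a node that is honest for $\xi$. Then there is a hierarchy on $\delta$.
\end{lemma}

\begin{proof}
Let $q\in S$ start a call of $\Test$. Given $n$, let $n'\geq n$ be least with $q\cat n'\in S$, and let $g_q(n)$ be the least $m$ with $q\cat n'\cat m\in S$. Let $t_q(\eta,e)$ be the entry at $(\eta,e)$ of the table returned by $\Guess(\eta,\max(\eta,e)+1)$ when the first request of every call $\Guess(\zeta,n)$ is answered with $g_q(n)$. The family of all the functions $t_q$ exists by arithmetical comprehension. Hence so does
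\[
I=\{\xi:\text{some $t_q$ restricts to a hierarchy through $\xi$}\}.
\]

Suppose a hierarchy through $\xi$ exists, and let $q$ be honest for $\xi$. Then $g_q(n)\geq M(\xi,n)\geq M(\zeta,n)$ for all $n$ and all $\zeta\preceq\xi$. By Lemma~\ref{L:ample}, $t_q$ restricts to that hierarchy. So $\xi\in I$.

If $I\neq\delta$, let $\xi$ be the $\prec$-least element outside $I$. The hierarchies through the elements $\eta\prec\xi$ agree with one another and are restrictions of functions $t_q$. Their union therefore exists by arithmetical comprehension. One more jump extends it to a hierarchy through $\xi$, so $\xi\in I$, a contradiction. Thus $I=\delta$, and the same union gives a hierarchy on $\delta$.
\end{proof}

\subsection{The Construction}

\begin{proof}[Proof of Theorem~\ref{T:tree}]
We may assume that $\delta$ has a greatest element. Let $\rho(a)$ be the exponent of $2$ in $a+1$. Note that $\rho$ takes the value $j$ on every interval of $2^{j+1}$ consecutive numbers.

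Our dialogue keeps a counter, initially $0$, and begins with a round at the greatest element of $\delta$. A \emph{round at $\xi$} goes as follows.
\begin{enumerate}[1.]
\item Request $r$. Call $\Test(\xi)$ a total of $r$ times, adding each result to the counter.
\item Request $b$. If some $\zeta\prec\xi$ satisfies $\zeta<b$, begin a round at the $\prec$-greatest such $\zeta$. Otherwise end with output $\rho(a)$, where $a$ is the value of the counter.
\end{enumerate}
Each round ends, and successive rounds descend in $\delta$. So the tree $T$ of this dialogue is well-founded. Let $S$ be a Laver subtree of $T$ whose leaves omit the color $j$.

We first show that, for every $\xi\in\delta$, some node of $S$ starts a round at $\xi$. Let $\zeta$ be $\prec$-least such that $\zeta\succeq\xi$ and some node of $S$ starts a round at $\zeta$. Suppose $\zeta\neq\xi$. Continue that round within $S$ up to step~2, and choose a reply $b>\xi$. The next round is then at some $\zeta'$ with $\xi\preceq\zeta'\prec\zeta$, contrary to the choice of $\zeta$.

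Now suppose that a hierarchy through $\xi$ exists but that no node of $S$ is honest for $\xi$. Take a node of $S$ that starts a round at $\xi$, and let $a$ be the value of the counter there. Choose $i<2^{j+1}$ with $\rho(a+i)=j$, and reply within $S$ with some $r\geq 2^{j+1}$. By~(ii), we can make the first $i$ tests return $1$. All later tests, in this round and the following ones, have arguments $\preceq\xi$. By~(i), we can make them all return $0$. Since $T$ is well-founded, we reach a leaf of $S$. Its color is $\rho(a+i)=j$, a contradiction.

So Lemma~\ref{L:decode} applies, and there is a hierarchy on $\delta$.
\end{proof}

A shorter dialogue handles small trees.

\begin{proof}[Proof of Theorem~\ref{T:normal}]
The upper bounds are Propositions~\ref{P:upper} and~\ref{P:treeupper}. For the reversals we may work in $\ACA_0$, by Proposition~\ref{P:aca}.

Let the \emph{$k$-dialogue} call $\Test(k-1),\dots,\Test(0)$ once each, with respect to the usual order of $\NN$, and output the parity of the sum of the results. It makes at most $k(k+2)$ requests. By adding ignored requests at the end, we may regard it as a $2$-coloring of the leaves of $\NN^{\leq n}$ for any $n\geq k(k+2)$.

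Let $S$ be a monochromatic Laver subtree for it, and suppose there is a hierarchy through $\xi<k$. Then every node of $S$ that starts $\Test(\xi)$ is honest for $\xi$. Otherwise, by (i) and~(ii), we could give this test either result and all later tests the result $0$, reaching leaves of both colors.

For part~(b), assume $(\forall n)\Lex^n_2$ and let $k$ be given. Proposition~\ref{P:finite} provides such an $S$. Lemma~\ref{L:decode} with $\delta=\{0,\dots,k-1\}$ then shows that the $k$-th jump of $X$ exists. The other statement in~(b) implies $(\forall n)\Lex^n_2$, since $n=\omega^0+\cdots+\omega^0$.

For part~(c), use the dialogue that first requests $n$ and then runs the $k$-dialogue, padded to $n$ requests, for the largest $k$ with $k(k+2)\leq n$. Its tree is $T_\omega$. A monochromatic Laver subtree contains nodes $\seq n$ with $n$ arbitrarily large. So it has an honest node for every $\xi$ through which a hierarchy exists. Lemma~\ref{L:decode} with $\delta=\omega$ gives the $\omega$-jump of $X$.
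\end{proof}

\subsection{Thin Sets for Barriers}

A \emph{barrier} on $\NN$ is a family $B$ of nonempty finite sets, none included in another, such that every infinite set has an initial segment in $B$. The \emph{thin set theorem for barriers} states that for every $c:B\to\NN$ there is an infinite $H$ such that $c$ omits some color on the members of $B$ included in $H$. Carlucci and Gjetaj~\cite{CG} found computable instances with no solution below a given transfinite jump, and asked whether instances can code such jumps.

\begin{corollary}[$\ACA_0$]
The thin set theorem for barriers is equivalent to $\ATR_0$.
\end{corollary}

\begin{proof}
In $\ATR_0$, apply the clopen Ramsey theorem to the partition into color $0$ and all other colors.

Conversely, let $T$ be a well-founded tree with colored leaves, whose root is not a leaf. Identify finite sets with their increasing enumerations. Call $s$ \emph{long} if every sequence of length $|s|$ that is pointwise at most $s$ extends a leaf of $T$. Let $B$ consist of the long sets with no long proper initial segment. By K\"onig's Lemma, every infinite set has an initial segment in $B$. If $s\subsetneq s'$ and $s$ is long, then the first $|s|$ elements of $s'$ also form a long set, so $s'\notin B$. Thus $B$ is a barrier.

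Give each $s\in B$ the color of the leaf that it extends, and let $H$ be a thin set. The increasing sequences from $H$ that lie in $T$ form a Laver subtree. Each of its leaves extends to a member of $B$ included in $H$, so its leaves omit a color. Now apply Theorem~\ref{T:tree}.
\end{proof}

\noindent
If $X=\emptyset$ and $\delta$ is a computable well-order with a greatest element, then the tree of Theorem~\ref{T:tree}, this barrier and its coloring are all computable. Every thin set computes one of the functions $t_q$ that equals the hierarchy on $\delta$. So each computable transfinite jump is coded by a computable instance.

\section{Rigid Exponents}\label{S:rigid}

An embedding of $\omega^\alpha$ into itself can move levels upward, as in Lemma~\ref{L:oneterm}, and thereby skip the levels on which a coloring depends. We prevent this by dividing $\alpha$ into blocks, none of which embeds into the part of $\alpha$ above it. Infinitely many such blocks can exist only when $\ATR_0$ fails. We obtain them from the following result.

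\begin{theorem}[$\ACA_0$; Shore~\cite{Shore}]\label{T:shore}
$\ATR_0$ is equivalent to the statement that for every infinite sequence $\seq{B_n}$ of well-orders there are $m\neq n$ with $B_m\emb B_n$.
\end{theorem}

\begin{lemma}[$\ACA_0$]\label{L:rigid}
Suppose $\ATR_0$ fails, and let $\delta$ be a well-order. There is a family $\seq{A_\tau:\tau\in\delta}$ of nonempty well-orders such that, for every $\tau$,
\[
A_\tau\not\emb\sum_{\sigma\succ\tau}A_\sigma\cdot\omega.
\]
\end{lemma}

\begin{proof}
By Theorem~\ref{T:shore}, there are well-orders $B_\tau$ with $B_\tau\not\emb B_\sigma$ whenever $\tau\neq\sigma$. Put
\[
E=\omega\cdot\delta+1,\qquad C_\tau=(E\cdot\omega)\cdot B_\tau,\qquad A_\tau=\omega^{C_\tau}\cdot E.
\]
Suppose that $A_\tau$ embeds into the displayed sum. That sum consists of summands $A_\sigma$ with $\sigma\neq\tau$, indexed by a suborder of $\omega\cdot\delta$. Send each $i\in E$ to the index of the summand containing the image of the first point of the $i$-th copy of $\omega^{C_\tau}$. This map is nondecreasing. It cannot be injective, because $E=\omega\cdot\delta+1$. So some copy of $\omega^{C_\tau}$ is mapped into a single summand $A_\sigma$. Since $E\emb\omega^E$, we get
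\[
\omega^{C_\tau}\emb\omega^{C_\sigma}\cdot E\emb\omega^{C_\sigma+E}.
\]
By Lemma~\ref{L:log}, $C_\tau\emb C_\sigma+E$.

Consider the first points of the copies of $E\cdot\omega$ that make up $C_\tau$. Each is mapped into $C_\sigma$, because $E\cdot\omega\not\emb E$. No two are mapped into the same copy of $E\cdot\omega$ in $C_\sigma$, because $E\cdot\omega+1\not\emb E\cdot\omega$. This gives $B_\tau\emb B_\sigma$, a contradiction.
\end{proof}

\begin{proposition}[$\ACA_0$]\label{P:transfer}
Suppose $\ATR_0$ fails. For every well-founded tree $T$ there are a well-order $\alpha$ and a map $\ell$ from $\omega^\alpha$ to the leaves of $T$ with the following property. For every embedding $f:\omega^\alpha\to\omega^\alpha$, there is a Laver subtree of $T$ whose leaves lie in the range of $\ell\circ f$.
\end{proposition}

\begin{proof}
Order $T$ by the Kleene--Brouwer order, in which each node lies below its proper initial segments. Take the orders $A_\tau$ from Lemma~\ref{L:rigid}, and let
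\[
\alpha=\sum_{\tau\in T}A_\tau\cdot\omega.
\]
We call the summand $A_\tau\cdot\omega$ \emph{block $\tau$}. Let $\mu_\tau$ be its least level, and let $\lambda_\tau$ be the least height above it. Then $\lambda_{\tau\cat n}\leq\mu_\tau$, and the root has $\lambda_{\seq{}}=\infty$.

Number the copies of $A_\tau$ in block $\tau$ from $0$. For $x\in\omega^\alpha$, let $n_\tau(x)$ be the greatest $n$ such that $x$ is nonzero somewhere on the $n$-th copy, or $0$ if there is none. On each cell of height $\lambda_\tau$, the function $n_\tau$ is nondecreasing. Let $\ell(x)$ be the leaf reached by starting at the root and always moving from $\tau$ to $\tau\cat n_\tau(x)$.

Given $f$, let $S_0$ be the set of $\tau\in T$ for which there is a cell $C$ of height $\lambda_\tau$ with $\tau\subseteq\ell(f(x))$ for all $x\in C$. The root is in $S_0$, and every leaf in $S_0$ is in the range of $\ell\circ f$. We show that each inner node in $S_0$ has infinitely many successors in $S_0$. The nodes whose initial segments all lie in $S_0$ then form the required subtree.

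Fix an inner node $\tau\in S_0$, a witness $C$, and $N\geq1$. Let $\mathcal D$ be the set of cells of height $\mu_\tau$ included in $C$. It is ordered like $\omega^{A_\tau\cdot\omega}$. If $n_\tau\circ f$ has a constant value $n\geq N$ on some $D\in\mathcal D$, then any subcell of $D$ of height $\lambda_{\tau\cat n}$ witnesses $\tau\cat n\in S_0$. Suppose, toward a contradiction, that there is no such $D$.

Let $U$ be the sum of the blocks above block $\tau$, and let
\[
\gamma=A_\tau\cdot N+1+U.
\]
For $D\in\mathcal D$ put $y_D=f(\min D)$, and define $z_D\in\omega^\gamma$ as follows.
\begin{itemize}
\item On $U$, it agrees with $y_D$.
\item At the middle level, its value is $n_\tau(y_D)$.
\item On $A_\tau\cdot N$, it agrees with $y_D$ on the first $N$ copies in block $\tau$ if $n_\tau(y_D)<N$, and vanishes otherwise.
\end{itemize}

We claim that $D<D'$ implies $z_D<z_{D'}$. We have $y_D\leq f(x)<y_{D'}$ for all $x\in D$. Hence $y_D$ and $y_{D'}$ lie in different cells of height $\mu_\tau$, for otherwise $D+1$ would embed into a copy of $D$.

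If $y_D$ and $y_{D'}$ differ on $U$, the claim is clear. Otherwise they lie in one cell of height $\lambda_\tau$, so $n_\tau(y_D)\leq n_\tau(y_{D'})$. If this inequality is strict, the claim is again clear. Suppose both sides equal $n$. Then $n_\tau\circ f$ has the constant value $n$ on $D$, so $n<N$ by our supposition. Thus $z_D$ and $z_{D'}$ record all the values of $y_D$ and $y_{D'}$ at levels $\geq\mu_\tau$, and $z_D<z_{D'}$. This proves the claim.

We now have $\omega^{A_\tau\cdot\omega}\emb\omega^\gamma$, so Lemma~\ref{L:log} gives
\[
A_\tau\cdot\omega\emb A_\tau\cdot N+1+U.
\]
The image cannot lie within $A_\tau\cdot N+1$, which is a proper initial segment of $A_\tau\cdot\omega$. So a final segment of $A_\tau\cdot\omega$ is mapped into $U$. This gives $A_\tau\emb U$, contrary to Lemma~\ref{L:rigid}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Assume $\ATR_0$. Statement~(e) is Proposition~\ref{P:treeupper}. Hirst~\cite{Hirst94} proved in $\ATR_0$ that every well-order is isomorphic to a finite sum $\omega^{\beta_1}+\cdots+\omega^{\beta_m}$ with nonincreasing well-ordered exponents. By Proposition~\ref{P:upper}, $\Lex^\alpha$ therefore holds for every well-order $\alpha$, which gives~(b).

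A subset of $\omega^\alpha$ into which $\omega^\alpha$ embeds is isomorphic to $\omega^\alpha$, by the comparability of well-orders. This gives~(c). An additively indecomposable well-order has only one term in its normal form. Otherwise it would embed into its last term, and hence into its first, which is a proper initial segment. This gives~(d).

For the reversals, (c) clearly implies~(b). Statement~(d), applied to $\omega^3$, gives $\ACA_0$ by Proposition~\ref{P:aca}. Then every $\omega^\alpha$ with $\alpha$ well-ordered is an additively indecomposable well-order, so (d) implies~(b). Each of (b) and~(e) implies $\ACA_0$ by Proposition~\ref{P:aca}. They imply (f) and~(g), respectively, by merging all nonzero colors.

It remains to derive $\ATR_0$ from each of (f) and~(g) in $\ACA_0$. For (g), this is Theorem~\ref{T:tree}. Assume~(f), and suppose that $\ATR_0$ fails. Let $c$ color the leaves of a well-founded tree $T$, and take $\alpha$ and $\ell$ from Proposition~\ref{P:transfer}. By~(f) there is an embedding $f$ such that $c\circ\ell\circ f$ omits a color. The resulting Laver subtree omits the same color. So (g) holds, and Theorem~\ref{T:tree} gives $\ATR_0$ after all.
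\end{proof}

\section{Conclusions and Questions}

Together with the results of Hirst and of Corduan and Dorais in the first two rows, we have the following picture over $\RCA_0$.
\[
\begin{array}{l|l}
\text{Principle} & \text{Equivalent system}\\ \hline
\Lex^1 & \Bnd\Pi^0_1\\
\Lex^n_2\text{, for a standard }n\geq3 & \ACA_0\\
\Lex^\alpha_2\text{, for all $\alpha$ in normal form} & \ACA_0'\\
\Tree^{T_\omega}_2 & \ACA_0^+\\
\Lex^\alpha_2\text{, for all well-orders }\alpha & \ATR_0\\
\Tree^T_2\text{, for all well-founded }T & \ATR_0
\end{array}
\]
We have not addressed the questions of~\cite{CD} about exponent $2$. For the single exponent $\omega$ we have only an upper bound, since the coding available in $\omega^3$ can be evaded by moving levels upward.

\begin{question}
Does $\Lex^\omega_2$ imply $\ACA_0$ over $\RCA_0$?
\end{question}

\noindent
Our reversals for the thin principles use arithmetical comprehension throughout.

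\begin{question}
Does statement~(f) of Theorem~\ref{T:main} imply $\ACA_0$ over $\RCA_0$?
\end{question}

Laver~\cite{Laver} extended the pigeonhole principle beyond well-orders. For every countable linear order $L$ there is an $n$ such that every finite coloring of $L$ has a copy of $L$ with at most $n$ colors. Applied to $L=\omega^\alpha$ and the coloring $\min(c,n)$, this gives $\Thin^\alpha$. So Laver's theorem implies $\ATR_0$ over $\ACA_0$.

\begin{question}
Is this theorem of Laver equivalent to Fra\"\i ss\'e's conjecture?
\end{question}

\end{document}
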